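# An asymptotic formula for the number of period sets of words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa_n$ be the number of period sets (autocorrelations) of words of length $n$. Rivals, Sweering and Wang proved that $\ln\kappa_n\sim\ln^2n/(2\ln2)$. The known upper and lower bounds on $\kappa_n$ still differ by a factor $n^{\Theta(\log\log n)}$. We give an asymptotic formula, and a complete asymptotic expansion, for $\kappa_n$ itself. In particular, $\kappa_n$ has the same order of magnitude as the number $b(n)$ of binary partitions of $n$. We also prove that $\kappa_n\le b(2n)/2$ for every $n\geq1$.

## 1. Introduction

An integer $p\in[1,n]$ is a *period* of a word of length $n$ if any two letters at distance $p$ are equal. Let $\kappa_n$ be the number of different sets of periods of words of length $n$, with $\kappa_0=1$. Guibas and Odlyzko [3] proved that all alphabets with at least two letters give the same period sets, so we may use as many letters as we like.

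We write $\lg=\log_2$. The notation $X\ll Y$ means $X=O(Y)$, and $X\asymp Y$ means $X\ll Y\ll X$. Let $b(n)$ be the number of partitions of $n$ into powers of $2$.

### Previous results

Guibas and Odlyzko [3] showed that $\ln\kappa_n/\ln^2n$ lies asymptotically between $1/(2\ln2)$ and $1/(2\ln(3/2))$. Rivals and Rahmann [6] used binary partitions to obtain
$$\ln\kappa_n\ge\frac{(\ln n-\ln\ln n)^2}{2\ln2}+0.4139\ln n-1.47123\ln\ln n+O(1).$$
To my knowledge, the best upper bound is the main theorem of Rivals, Sweering and Wang [7]:
$$\kappa_n\le n^{3/2}\exp\Big(\frac{\ln^2n}{2\ln2}\Big)\qquad(n\ge2).\tag{1}$$
It proves the conjecture of [3] that $\ln\kappa_n/\ln^2n$ converges, but it leaves the second-order term of $\ln\kappa_n$ open. See [5] for a recent account.

### New results

For $x\ge1$, define $L=L(x)>0$ and $M(x)$ by
$$L2^L=x,\qquad M(x)=\frac{2^{L(L-1)/2}e^L}{\sqrt{2\pi L}}.$$

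**Theorem 1.** There is a positive real-analytic function $\Psi$ of period $1$ such that, for every fixed $J\ge1$ and with $L=L(n)$,
$$\kappa_n=M(n)\Big(\Psi(L)+\sum_{1\le j<J}\frac{\Psi_j(L)}{L^j}+O(L^{-J})\Big).\tag{2}$$
Each $\Psi_j$ is a linear combination of $\Psi$ and its derivatives. In particular,
$$\kappa_n=\frac{\Psi(\lg n-\lg\lg n)}{\sqrt{2\pi}}\;n^{\frac1{\ln2}-\frac12}\exp\Big(\frac{\ln^2(n/\lg n)}{2\ln2}\Big)\Big(1+O\Big(\frac{(\ln\ln n)^2}{\ln n}\Big)\Big).\tag{3}$$
Moreover, $\kappa_n\asymp b(n)$.

The function $\Psi$ is given by the convergent series (8) below. I do not determine whether it is constant. Taking logarithms in (3) gives
$$\ln\kappa_n=\frac{(\ln n-\ln\ln n)^2}{2\ln2}+\Big(\frac{1+\ln\ln2}{\ln2}-\frac12\Big)\ln n-\frac{\ln\ln2}{\ln2}\ln\ln n+O(1).$$
The lower bound in this last formula already follows from the comparison with binary partitions in [3, 6] and the asymptotics of de Bruijn [1]. The matching upper bound and formulas (2) and (3) are new.

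The second theorem improves (1) for every $n\ge2$.

**Theorem 2.** For every $n\ge1$,
$$\kappa_n\le\frac{b(2n)}2\le\sum_{j\ge0}\frac{(n-1)^j}{j!\,2^{j(j-1)/2}}\le e^{\sqrt2}\exp\Big(\frac{\ln^2n}{2\ln2}\Big).$$

Indeed, $e^{\sqrt2}<n^{3/2}$ for $n\ge3$, and for $n=2$ we get $b(4)/2=2$ in place of $4$. Theorem 2 also implies a bound conjectured by Flammenkamp in 1984 [8]; see Section 7.

**Corollary 3.** Let $L=L(n)$ and $\alpha=\lg(3/2)=0.5849\ldots$

1. The number $\delta_n$ of correlations between two words of length $n$ satisfies $\delta_n=(n/L)\,\kappa_n\,(1+O(1/L))$.
2. Let $p$ be the least period in a uniformly random period set of length $n$. Then $L(2p/n-1)$ converges in distribution to an exponential variable of mean $1$.
3. The number of period sets with $p\le n/2$ is asymptotic to $\frac12\kappa_{\lceil2n/3\rceil}$. Their proportion has order $(\ln n/n)^\alpha$.

To prove Theorem 1, we view $\kappa_n$ as a solution of the binary partition recurrence with an extra term, which counts the period sets with $p\le n/2$. Section 3 solves such recurrences when the extra term is small. Sections 4 and 5 prove that it is small.

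## 2. Border sets

We use the theorem of Fine and Wilf [2]: *a word of length at least $p+q-\gcd(p,q)$ with periods $p$ and $q$ has period $\gcd(p,q)$.*

Let $w$ have length $n$, and let $w_m$ be its prefix of length $m$. The *border set* of $w$ is
$$S=\{m\in[0,n]: w_m\text{ is a suffix of }w\}.$$
We call $n=\max S$ the *length* of $S$, and we write $|S|$ for its cardinality. An integer $p\in[1,n]$ is a period exactly when $n-p\in S$. Hence there are $\kappa_n$ border sets of length $n$.

For $m\in S$, the border set of $w_m$ is $S\cap[0,m]$. For positive $m\in S$, let $\operatorname{per}(m)$ be the least period of $w_m$. The predecessor of $m$ in $S$ is $m-\operatorname{per}(m)$, and $\operatorname{per}$ is nondecreasing.

The following facts are standard (compare [3]).

**Lemma 4.** Let $m<m'$ be consecutive elements of a border set $S$.

(a) If $\operatorname{per}(m')\le m$, then $m-\operatorname{per}(m')\in S$.

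(b) If $m>0$ and $\operatorname{per}(m')\ne\operatorname{per}(m)$, then $\operatorname{per}(m')>m-\operatorname{per}(m)$.

*Proof.* In (a), $\operatorname{per}(m')$ is a period of the prefix $w_m$.

For (b), put $p=\operatorname{per}(m)<p'=\operatorname{per}(m')$. If $p+p'\le m$, then Fine–Wilf and the minimality of $p$ give $p\mid p'$. So $w_{p'}$ is a power of $w_p$, and $w_{m'}$ has period $p$, a contradiction. ∎

Call a border set of length $n\geq1$ *periodic* if $\operatorname{per}(n)\le n/2$. Let $\rho_n$ be the number of these, and put $\rho_0=1$.

Deleting $n$ from a nonperiodic border set leaves a border set of length $m<n/2$. Conversely, let $u$ have length $m<n/2$ and border set $S$. Let $v$ consist of $n-2m$ distinct new letters. Then $uvu$ has border set $S\cup\{n\}$, because the first letter of $v$ occurs only once. Therefore
$$\kappa_n=\rho_n+\sum_{0\le m<n/2}\kappa_m\qquad(n\ge0).\tag{4}$$

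As in [3, 6], we compare $\kappa_n$ with the sequence
$$g_0=1,\qquad g_n=\sum_{0\le m<n/2}g_m\quad(n\ge1).$$
Clearly $\kappa_n\ge g_n$. The recurrence $b(N)=\sum_{0\le k\le N/2}b(k)$ gives, by induction,
$$g_n=\tfrac12b(n+1)\qquad(n\ge1).\tag{5}$$

## 3. A perturbed binary partition recurrence

We first record some properties of $M$. Direct differentiation gives
$$\frac{dL}{d\ln x}=\frac1{\ln2+1/L},\qquad\frac{d\ln M}{d\ln x}=L-\frac12.\tag{6}$$
Thus $\ln M$ is an increasing convex function of $\ln x$ for $x\ge 1$. Also $M(x+O(1))\sim M(x)$ and $\lg M(x)\sim\frac12\lg^2x$. For large $x$ we have
$$\begin{aligned}M(x/\lambda)&\asymp(\ln x/x)^{\lg\lambda}M(x)&&\text{for fixed }\lambda>0,\\ M(x/\lambda)&\le x^{-(\lg\lambda)/3}M(x)&&\text{for all }1\le\lambda\le x.\end{aligned}\tag{7}$$
The first line follows by integrating (6). For the second, put $s=\ln\lambda/\ln x$. Convexity gives $\ln M(x/\lambda)\le\ln M(x)-s\ln(M(x)/M(1))$, and $\ln(M(x)/M(1))\ge\frac13\ln x\lg x$ for large $x$.

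For $\Re t>0$, define the zero-free holomorphic functions
$$\Theta(t)=t^{-1/2}\exp\Big(\frac{\ln^2t}{2\ln2}\Big),\qquad Q(t)=\Theta(t)\prod_{k\ge1}\frac{e^{t/2^k}-1}{t/2^k}.$$
They satisfy $\Theta(2t)=t\,\Theta(t)$ and $Q(2t)=(e^t-1)Q(t)$.

**Proposition 5.** Suppose that $f_0=1$ and $0\le f_n\ll n^{-1/2}g_n$ for $n\geq1$. Define
$$a_n=f_n+\sum_{0\le m<n/2}a_m,\qquad F(t)=\sum_{n\ge0}f_ne^{-nt}.$$
Then the series
$$\Psi(u)=\sum_{j\in\mathbb Z}\frac{F(2^{j-u})}{Q(2^{j-u})}\tag{8}$$
defines a positive real-analytic function of period $1$, and $a_n$ has the expansion (2).

The case $F=1$ is the binary partition problem treated by Mahler [4] and de Bruijn [1]. We use the classical saddle-point method.

*Proof.* **Step 1: the generating function.** Let $A(t)=\sum a_ne^{-nt}$ and $\varphi=F/Q$. The recurrence says that $A(t)=F(t)+A(2t)/(e^t-1)$. Iterating this identity of formal power series in $e^{-t}$ gives
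$$A(t)=\sum_{j\ge0}A_j(t),\qquad A_j(t)=F(2^jt)\prod_{0\le k<j}\frac1{e^{2^kt}-1}=Q(t)\varphi(2^jt).\tag{9}$$
All coefficients are nonnegative, so the bounds below also prove convergence for $\Re t>0$.

Let $\hat g(\sigma)=\sum g_ne^{-n\sigma}$. Taking $F=1$ in (9), we obtain for $\sigma>0$
$$\hat g(\sigma)\le\sum_{j\ge0}\sigma^{-j}2^{-j(j-1)/2}=\Theta(\sigma)\sum_{j\ge0}\frac1{\Theta(2^j\sigma)}\ll\Theta(\sigma),$$
because $\Theta(2^v)=2^{v(v-1)/2}$. For general $F$ and $0<\sigma\le1$, splitting its series at $n=1/\sigma$ gives
$$F(\sigma)\ll\sum_{n\le1/\sigma}g_n+\sigma^{1/2}\hat g(\sigma)\ll\hat g(2\sigma)+\sigma^{1/2}\hat g(\sigma)\ll\sigma^{1/2}\Theta(\sigma).\tag{10}$$

**Step 2: estimates in a sector.** Let $|\arg t|<\pi/6$ and $c=\cos(\arg t)>\sqrt3/2$. Then $|\Theta(t)|\asymp\Theta(|t|)$. Every factor $(e^s-1)/s$ in $Q(t)$ has modulus at least $c$, and it equals $1+O(|s|)$ when $|s|\le1$.

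For $|t|\le1$, we have $|Q(t)|\asymp\Theta(|t|)$ and $\Theta(c|t|)\asymp|t|^{\lg c}\Theta(|t|)$. Since $\lg c>-1/4$ and $|F(t)|\le F(c|t|)$, estimate (10) gives $\varphi(t)\ll|t|^{1/4}$.

For $|t|\ge1$, $F(t)$ is bounded and $|Q(t)|\gg|t|^{-O(1)}\Theta(|t|)\gg|t|$. So throughout the sector,
$$\varphi(t)\ll\min(|t|^{1/4},|t|^{-1}).\tag{11}$$

Hence (8) defines a bounded holomorphic function on the strip $|\Im u|<\pi/(6\ln2)$. It has period $1$ and is positive on $\mathbb R$. By (9) and (11), for $|t|\le1$ in the sector,
$$A(t)-F(t)=\Theta(t)\big(\Psi(-\lg t)+O(|t|^{1/4})\big).\tag{12}$$

**Step 3: the minor arcs.** Let $n$ be large, $L=L(n)$ and $\sigma=2^{-L}$. Then $n\sigma=L$ and $\sigma\Theta(\sigma)e^L=\sqrt{2\pi L}\,M(n)$. Cauchy's formula gives
$$a_n-f_n=\frac{e^L}{2\pi}\int_{-\pi}^{\pi}\sum_{j\ge1}A_j(\sigma+i\tau)\,e^{in\tau}\,d\tau.\tag{13}$$
We bound the part of the integral where $|\tau|\ge\sigma/2$. We have $|A_j(\sigma+i\tau)|\le A_j(\sigma)\prod_{k<j}r_k(\tau)$, where
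$$r_k(\tau)=\frac{e^{2^k\sigma}-1}{|e^{2^k(\sigma+i\tau)}-1|}=\Big(1+\frac{\sin^2(2^{k-1}\tau)}{\sinh^2(2^{k-1}\sigma)}\Big)^{-1/2}\le1.$$
The integrals of $r_0$ and $r_1$ over $[-\pi,\pi]$ are $O(\sigma L)$, and $\sum_jA_j(\sigma)\ll\Theta(\sigma)$. There are three ranges.

* Let $1\le j\le L/2$. By (11), these $A_j(\sigma)$ sum to $O(\sigma^{1/8}\Theta(\sigma))$. Keeping only the factor $r_0$, we get a contribution $O(\sigma^{9/8}L\,\Theta(\sigma))$.
* Let $j>L/2$ and $|\tau|\ge\sqrt\sigma$. Here $r_0\ll\sqrt\sigma$. Integrating $r_1$, we get $O(\sigma^{3/2}L\,\Theta(\sigma))$.
* Let $j>L/2$ and $\sigma/2\le|\tau|\le\sqrt\sigma$. For $1\le k\le L/2$, the arguments of $\sin$ and $\sinh$ have modulus at most $1/2$, so $r_k\le(1+1/9)^{-1/2}<0.95$. Integrating $r_0$, we get $O(0.95^{L/2}\sigma L\,\Theta(\sigma))$.

So the range $|\tau|\ge\sigma/2$ contributes $O(e^{-\gamma L}M(n))$ to (13), for some constant $\gamma\in(0,1/10)$.

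**Step 4: the major arc.** Put $t=\sigma(1+iy)$ with $|y|\le1/2$. These points lie in the sector. By (12),
$$\frac{a_n-f_n}{M(n)}=\sqrt{\frac L{2\pi}}\int_{-1/2}^{1/2}e^{L(iy-\ln(1+iy))}\,W(L,y)\,dy+O(e^{-\gamma L}),$$
where $W(u,y)=\Theta(1+iy)\,\Psi(u-\lg(1+iy))$. We have $W(u,0)=\Psi(u)$. Each $y$-derivative of $W$ is bounded uniformly in real $u$.

The phase $iy-\ln(1+iy)$ equals $-y^2/2+O(y^3)$, and its real part is at most $-y^2/4$. Thus Laplace's method applies uniformly in $u$. The range $|y|>L^{-2/5}$ contributes less than any negative power of $L$. In the remaining range, substitute $y=v/\sqrt L$, expand by Taylor's formula, and integrate against $e^{-v^2/2}$. Odd powers of $L^{-1/2}$ multiply odd polynomials in $v$ and contribute nothing.

The resulting coefficient of $L^{-j}$ is a linear combination of $y$-derivatives of $W$ at $y=0$, and hence of $\Psi$ and its derivatives. The leading coefficient is $\Psi(L)$. This proves (2) for $a_n-f_n$.

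The case $F=1$ now shows that $g_n\asymp M(n)$. In general, therefore, $f_n\ll n^{-1/2}M(n)$, and (2) holds for $a_n$. ∎

We will use the following consequence:
$$g_n\asymp M(n),\qquad\sum_{0\le m<x}g_m=g_{\lceil2x\rceil}\asymp M(2x)\quad(x\ge1/2).\tag{14}$$

## 4. Almost all border sets are small

**Lemma 6.** Fix $\varepsilon\in(0,1)$. The number of border sets $S$ of length $n$ with $|S|>n^\varepsilon$ is at most $2^{(1/2-\varepsilon^2/8+o(1))\lg^2n}$. In particular, it is $O(g_n/n)$.

The proof takes from [7] the idea of tracking a period that is repeatedly halved. We show that a large border set forces this period to skip many scales.

*Proof.* **An encoding.** Go down through the positive elements $m$ of $S$, assigning to each a period $q(m)$ of $w_m$. Start with $q(n)=n$. Let $m'=m-\operatorname{per}(m)$.

* If $\operatorname{per}(m)=q(m)$, call the step from $m$ to $m'$ *plain*. If $m'>0$, put $q(m')=\min(q(m),m')$.
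* If $\operatorname{per}(m)<q(m)$, call the step *splitting*. Put $q(m')=\min\big(\operatorname{per}(m),\,q(m)-\operatorname{per}(m)\big)$.

In both cases $q(m')$ is a period of $w_{m'}$. This is clear for a plain step. For a splitting step, $q(m)-\operatorname{per}(m)$ is a period of $w_{m'}$ because $m-q(m)\in S$. If $\operatorname{per}(m)$ is the smaller of the two numbers, then it is at most $m'$ and is also a period of $w_{m'}$.

We always have $q(m')\le\operatorname{per}(m)\le q(m)$, and a splitting step gives $q(m')\le q(m)/2$. Let $D$ be the set of values $q(m')$ produced by splitting steps. Then $|D|\le\lg n$, and $D$ has at most one element in each block $[2^k,2^{k+1})$, $0\le k\le\lg n$.

We claim that each $D$ arises from at most $6^{|D|}\le n^3$ border sets. Suppose that the current $m$ and $q=q(m)$ are known, and let $r=m\bmod q$. Consecutive plain steps visit $m-q,m-2q,\dots,r$, and then $0$.

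Suppose that the next splitting step starts at $x\ne m$. If $x\ge2q$, then $\operatorname{per}(x)<q=\operatorname{per}(x+q)$. Lemma 4(b) then gives $q>x-\operatorname{per}(x)>q$, which is impossible. So the next splitting step starts at one of $m$, $q+r$ and $r$.

Given this starting point $x$ and the next element of $D$, there are at most two choices for $\operatorname{per}(x)$. After the last splitting step, all steps are plain and so are determined. This proves the claim.

**Large sets skip many blocks.** Let $R$ be the maximum of $m/\operatorname{per}(m)$ over positive $m\in S$. The predecessor of any such $m$ is at most $me^{-1/R}$, so $|S|\le2+R\ln n$. If $|S|>n^\varepsilon$ and $n$ is large, then $R-1\ge n^{\varepsilon/2}$.

Let $m$ attain the maximum, and put $p=\operatorname{per}(m)$. For positive $x\in S$ with $x<m$, we have $q(x)\le p$. If $m$ has a successor $m^+$ in $S$, then $\operatorname{per}(m^+)\ne p$ by maximality. Lemma 4(b) then gives $q(x)\ge\operatorname{per}(x)>m-p$ for all $x\in S$ with $x>m$.

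Thus $D$ has at most one element in $(p,(R-1)p]$. It therefore misses at least $s=\lfloor\frac\varepsilon2\lg n\rfloor-2$ of the blocks.

There are at most $2n$ choices for the family of blocks that $D$ meets. Block $k$ contains $2^k$ integers, and the indices of the missed blocks sum to at least $s(s-1)/2$. So the number of border sets in question is at most
$$n^3\cdot2n\cdot2^{(\lg n)(\lg n+1)/2-s(s-1)/2}=2^{(1/2-\varepsilon^2/8+o(1))\lg^2n}.$$
Finally, $\lg g_n\sim\frac12\lg^2n$ by (14). ∎

## 5. Periodic border sets are rare

**Proposition 7.** We have $\kappa_n\ll g_n$ and $\rho_n\ll n^{-1/2}g_n$.

*Proof.* Let $S=\{0=x_0<\dots<x_k=n\}$ be periodic. By Lemma 6, after discarding $O(g_n/n)$ sets we may assume that $|S|\le n^{1/100}$.

Put $d_i=x_i-x_{i-1}=\operatorname{per}(x_i)$. This sequence is nondecreasing. Call step $i$ *free* if $d_i>x_{i-1}$. Step $1$ is free and step $k$ is not. Let $j$ be the last free step, put $y=x_{j-1}$, and call $S\cap[0,y]$ the *base* of $S$.

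For each $i>j$, Lemma 4(a) gives an index $l(i)\le i-2$ such that
$$d_i=x_{i-1}-x_{l(i)}=d_{l(i)+1}+\dots+d_{i-1}.\tag{15}$$
If $d_i=d_{i-1}$, then $l(i)=i-2$. Otherwise $0\le l(i)\le i-3$, and so
$$d_i\ge d_{i-1}+d_{i-2}.\tag{16}$$

Let $p_1<\dots<p_h$ be the distinct values among $d_j,\dots,d_k$. The *pattern* of $S$ consists of their $h$ multiplicities and the $h-1$ indices $l(i)$ for which $i>j$ and $d_i\ne d_{i-1}$. For given $h$ there are at most $n^{h/50}$ patterns.

**The base, the pattern and $n$ determine $S$.** The base and the pattern determine $j$, $k$, the numbers $d_1,\dots,d_{j-1}$, and every $l(i)$. By (15), each $d_i$ with $i>j$ is then a known affine function of $d_j$ with nonnegative slope. So the equation $n=y+d_j+\dots+d_k$ has at most one solution $d_j$.

**The base is short.** Let $\mathrm{Fib}_1=\mathrm{Fib}_2=1,\ \mathrm{Fib}_3=2,\dots$ be the Fibonacci numbers. Every $p_a$ is at least $y+1$. By (16), $p_{a+1}\ge p_a+p_{a-1}$ for $2\le a<h$. Hence $p_a\ge(y+1)\mathrm{Fib}_a$, and
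$$n\ge y+(y+1)(\mathrm{Fib}_{h+2}-1).$$
Also $n>3y$, since $k>j$. With $\lambda_h=\max(3,\mathrm{Fib}_{h+2})$, we obtain $y<n/\lambda_h$ and $\lambda_h\le2n$.

**Counting.** Put $C(x)=\max_{0\le m\le x}\kappa_m/g_m\ge1$. By (14), the number of our sets with a given $h$ is at most
$$n^{h/50}\sum_{y<n/\lambda_h}\kappa_y\ll C(n/2)\,g_n\,\omega_h,\qquad\text{where }\ \omega_h=n^{h/50}\,\frac{M(2n/\lambda_h)}{M(n)}.$$
The implied constant is absolute. We estimate $\omega_h$ using (7).

* For $h\le2$ we have $\lambda_h=3$, so $\omega_h\le n^{0.04-\alpha+o(1)}\ll n^{-1/2}$.
* For $3\le h\le8$ we have $\lambda_h\ge5$, so $\omega_h\le n^{0.16-\lg(5/2)+o(1)}\ll n^{-1}$.
* For $h\ge9$ we use $\lambda_h\ge2^{(h+1)/2}$, which gives $\omega_h\le n^{h/50-(h-1)/6}$. These bounds sum to $O(n^{-1})$.

Therefore
$$\rho_n\ll C(n/2)\,n^{-1/2}g_n.\tag{17}$$
By (4), there is an absolute constant $K$ such that $\kappa_n\le C(n/2)(1+Kn^{-1/2})g_n$ for all $n\geq1$. It follows that
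$$C(2^{i+1})\le(1+K2^{-i/2})\,C(2^i).$$
The product of these factors converges, so $C$ is bounded. This proves the first assertion, and (17) gives the second. ∎

**Proof of Theorem 1.** By (4) and Proposition 7, Proposition 5 applies with $f_n=\rho_n$ and $a_n=\kappa_n$. This proves (2), with $\Psi$ given by (8) for $F(t)=\sum\rho_ne^{-nt}$. By (5) and (14), $\kappa_n\asymp M(n)\asymp b(n)$.

To obtain (3), put $N=\ln n$ and $\ell=\ln\lg n$. The equation $L\ln2+\ln L=N$ gives
$$L\ln2=N-\ell+\ell/N+O(\ell^2/N^2).$$
Substituting into the definition of $M$, we find
$$\ln M(n)=\frac{(N-\ell)^2}{2\ln2}+\Big(\frac1{\ln2}-\frac12\Big)N-\frac12\ln(2\pi)+O(\ell^2/N).$$
Also $L=\lg n-\lg\lg n+O(\ell/N)$, and $\Psi$ is Lipschitz and bounded away from $0$. Now use (2) with $J=1$. ∎

## 6. Proof of Corollary 3

By (4) and Proposition 7,
$$\sum_{m<x}\kappa_m=\kappa_{\lceil2x\rceil}\big(1+O(x^{-1/2})\big).\tag{18}$$

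**Part 1.** It is shown in [7] that $\delta_n=\sum_{m\le n}\kappa_m$. By (18), $\delta_n=\kappa_{2n+1}(1+O(n^{-1/2}))$. From (6) we get
$$L(2n+1)=L+1+O(1/L),\qquad M(2n+1)=2^LM(n)\big(1+O(1/L)\big).$$
Now use (2), the periodicity of $\Psi$, and $2^L=n/L$.

**Part 2.** Fix $s\ge0$ and put $n'=\lceil n(1-s/L)\rceil$. By the bijection behind (4), the number of period sets with $L(2p/n-1)>s$ is $\sum_{m<n'/2}\kappa_m\sim\kappa_{n'}$. By (2) and (6), $\kappa_{n'}/\kappa_n\to e^{-s}$.

**Part 3.** Return to the proof of Proposition 7, now knowing that $C$ is bounded. The discarded sets and those with $h\ge3$ number $O(g_n/n)$. Among the sets with $h\le2$, we remove two more classes.

* Those with $y<2n/7$ number $O(n^{0.04}M(4n/7))$. This is $O(n^{-3/4}g_n)$, since $\lg(7/4)>0.8$.
* Those with $y\ge2n/7$ and a periodic base number at most $n^{0.04}\sum_{2n/7\le y<n/3}\rho_y\ll n^{-0.46}M(2n/3)\ll g_n/n$.

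A remaining set has $k=j+1$, since otherwise $n>4y$. It also has $d_k=d_j$, since otherwise (16) gives $n>3y+\operatorname{per}(y)>7y/2$. So it consists of its base together with $(n+y)/2$ and $n$.

Conversely, every border set of length $y<n/3$ with $y\equiv n\pmod2$ extends in this way. If $u$ realizes it, take the word $uvuvu$, where $v$ consists of $(n-3y)/2$ distinct new letters. Hence
$$\rho_n=\sum_{\substack{y<n/3\\ y\equiv n\ (\mathrm{mod}\ 2)}}\kappa_y+O(n^{-3/4}g_n).$$
Theorem 1 gives $\kappa_{y+1}/\kappa_y\to1$. By (18), the sum is therefore asymptotic to $\frac12\kappa_{\lceil2n/3\rceil}$. By (7), this has order $(\ln n/n)^\alpha\kappa_n$, which dominates the error term. ∎

## 7. Proof of Theorem 2

This section is independent of Sections 3–6.

Put $H(q)=g_{2q}$ for $q\ge0$. Its values begin $1,1,2,3,5,7,10,13$. By (5), $H(q)=b(2q)/2$ for $q\ge1$. Write $T(x)=\sum_{1\le j\le x}H(j)$. The recurrence for $g$ gives
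$$H(q)-H(q-1)=H(\lfloor q/2\rfloor)\qquad(q\ge2).\tag{19}$$
So $H$ is nondecreasing and convex. Summing (19) gives
$$H(q)=1+T\Big(\frac q2\Big)+T\Big(\frac{q-1}2\Big)=1+\sum_{0<p<q}H(\min(p,q-p)).\tag{20}$$

**Lemma 8.** For $q\ge3$,
$$1+\sum_{d\mid q,\ d<q}H(d-1)\le H(q)-H(q-2).$$

*Proof.* Let $m=\lfloor q/2\rfloor$. By (19) and (20), the right side equals
$$1+H(\lfloor(q-1)/2\rfloor)+T(m/2)+T((m-1)/2).$$
The largest proper divisor contributes at most $H(\lfloor(q-1)/2\rfloor)$. The divisors $d\le q/4$ contribute at most $T(m/2)$.

A further proper divisor exists only if $q=6s$, and it is then $2s$. So it remains to show that $H(2s-1)\le T((3s-1)/2)$. We have
$$H(2s-1)=T(s-1)+\sum_{j=0}^{s-1}H(j),\qquad T\Big(\frac{3s-1}2\Big)\ge T(s-1)+\lceil s/2\rceil H(s).$$
The case $s=1$ is immediate. For $s\ge2$, convexity gives $\sum_{j=0}^{s-1}H(j)\le\frac s2(H(0)+H(s-1))\le\frac s2H(s)$. ∎

For $1\le q\le n$, let $B(n,q)$ be the number of border sets of length $n$ that have period $q$. Let $B^*(n,q)$ count those among them for which no proper divisor of $q$ is a period.

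**Proposition 9.** For all $1\le q\le n$, we have $B^*(n,q)\le H(q-1)$ and $B(n,q)\le H(q)$.

*Proof.* We use induction on $q$. For $q=1$ both counts equal $1$. Let $q\ge2$.

**Reduction to $n<2q$.** Suppose that $w$ has period $q$ and length $n\ge2q$. By Fine–Wilf, $p<q$ is a period of $w$ if and only if $\gcd(p,q)$ is. A divisor $d$ of $q$ is a period of $w$ if and only if it is a period of $w_{n-q}$, since both statements say that $w_q$ is a power of $w_d$.

So the border set of $w_{n-q}$ determines that of $w$. This gives $B(n,q)\le B(n-q,q)$ and $B^*(n,q)\le B^*(n-q,q)$. We may therefore assume that $n=q+r$ with $0\le r<q$.

**Splitting by least period.** Let $N_p$ be the number of sets counted by $B(n,q)$ whose least period is $p$. Deleting $n$ and using induction, we get $N_q\le\kappa_r\le H(r)$. Here $\kappa_r=B(r,r)$ if $r\geq1$.

For $p<q$ we have both $N_p\le B^*(n,p)$ and $N_p\le B(n-p,q-p)$. By induction,
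$$N_p\le H(\min(p-1,q-p)).\tag{21}$$
If $p\le r+1$ and $N_p>0$, then Fine–Wilf forces $p\mid q$.

The argument for (21), applied to $B(r,r)$, also gives for $r\ge2$
$$\kappa_r\le1+\sum_{0<p<r}H(\min(p-1,r-p))=1+H(r-1).\tag{22}$$

**The bound on $B^*$.** Only $p=q$ and $r+2\le p<q$ can contribute. Put $s=p-1$ in (21). Using (20) and $r\le q-1$, we get
$$B^*(n,q)\le1+\sum_{0<s<r}H(\min(s,r-s))+\sum_{r<s<q-1}H(\min(s,q-1-s))\le H(q-1).$$

**The bound on $B$ when $r\le q/2$.** Here
$$N_q+\sum_{p=1}^rN_p\le H(r)+\sum_{p=1}^rH(p-1)=1+\sum_{p=1}^rH(\min(p,q-p)).$$
Adding (21) for $r<p<q$ and using (20) gives $B(n,q)\le H(q)$.

**The bound on $B$ when $r>q/2$.** Here $r\ge2$ and $q\ge3$. By (21) and (22),
$$B(n,q)\le1+\sum_{d\mid q,\ d<q}H(d-1)+H(r-1)+\sum_{j=1}^{q-r-1}H(j).$$
Each $j$ in the last sum is at most $r-1$, so (19) gives $H(j)\le H(r-1+j)-H(r-2+j)$. The last two terms therefore total at most $H(q-2)$. Lemma 8 completes the induction. ∎

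**Proof of Theorem 2.** Proposition 9 gives $\kappa_n=B(n,n)\le H(n)=b(2n)/2$.

Let $Y(x)=\sum_{j\ge0}x^j/(j!\,2^{j(j-1)/2})$, so that $Y'(x)=Y(x/2)$. We prove $H(n)\le Y(n-1)$ by induction. For $n=1$ there is equality. For $n\ge2$,
$$H(n)-H(n-1)=H(\lfloor n/2\rfloor)\le Y(n/2-1)\le\int_{n-2}^{n-1}Y(x/2)\,dx=Y(n-1)-Y(n-2).$$
Finally, $n^j2^{-j^2/2}\le2^{(\lg^2n)/2}$ for every $j$. Hence $Y(n)\le e^{\sqrt2}\,2^{(\lg^2n)/2}$. ∎

**Flammenkamp's conjecture.** Define $G(0)=1$ and $G(n)=2\sum_{0\le k<n/2}G(k)$ for $n\geq1$. The conjecture recorded in [8] is that $\kappa_n\le G(n)$ for all $n$. It follows from $H\le G$, which we prove by induction.

Let $m\ge1$, and assume that $H(k)\le G(k)$ for $k\le2m-2$. For odd $k<m$ we have the stronger bound $G(k)=G(k+1)\ge H(k+1)=H(k)+H((k+1)/2)$. Therefore, by (20),
$$G(2m-1)=G(2m)\ge2+2T(m-1)+2T(m/2)\ge1+2T(m-1)+H(m)=H(2m).$$
Since $H(2m)\ge H(2m-1)$, this completes the induction.
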